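# Exact Optimality in Hybrid Quantum-Classical Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study algorithms that make $c$ classical and $q$ quantum queries to a Boolean function drawn from a distribution $D$, and must find a preimage of 1. Cojocaru, Garay and Song bounded their success probability by $\nu_D(2\sqrt c+2q+1)^2$, where $\nu_D$ is the largest probability that a given input is marked. That bound and its successors are tight only up to constant factors, and only for some distributions.

We first prove the bound
$$\sin^2\!\Big(\arcsin\sqrt{(c+1)\nu_D}+2q\arcsin\sqrt{\nu_D}\Big),$$
valid while the angle is at most $\pi/2$. It is attained for every rational value of $\nu_D$ in this range. We also determine the optimal success probability of every distribution within a universal constant.

We then solve two cases exactly. For one marked input with an **arbitrary prior**, we give the optimal success probability and an optimal algorithm for all $c$ and $q$. For **Bernoulli search** on a large domain, we show that the optimal error is the value of an explicit program that does not depend on the domain. In both cases the optimal algorithm makes its classical queries last.

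## 1 Introduction

Generic security estimates for hash functions and proofs of work rest on query bounds for search. A quantum evaluation of a function costs far more than a classical one, so it is natural to give the adversary separate budgets of $c$ classical and $q$ quantum queries.

For $c=0$ the optimum is known exactly. Grover's algorithm [Gro96] is optimal for a uniformly random marked input [Zal99, DH09]. He, Zhang and Sun [HZS20] extended this to arbitrary priors.

For $c>0$, Rosmanis [Ros22] bounded the success probability by $(2\sqrt c+2q+1)^2/M$ for one marked input among $M$. Cojocaru, Garay and Song [CGS23] extended this to every distribution $D$:
$$\Pr[\text{success}]\le \nu_D\,(2\sqrt c+2q+1)^2. \tag{1}$$
They also gave an algorithm that makes its classical queries first and then runs Grover search. It matches (1) up to a constant for the uniform and Bernoulli distributions. Later tools for this model include hybrid compressed oracles [HLS24], a hybrid lifting theorem [CGLS25], and a bound by fractional block sensitivity [ARS26]. All of them lose constant factors.

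Some loss is built into the proof of (1). It replaces classical queries by stronger *pseudo-classical* ones (see also [AHU19]), and Rosmanis observes that both constants 2 are optimal for that oracle. An exact answer must use the fact that a classical query reveals its index.

### 1.1 Our Contributions and Technical Overview

Throughout the paper,
$$L=c+1,\qquad \angle(p)=\arcsin\sqrt p,\qquad h(t)=\sin^2\min\{t,\pi/2\}.$$

**Hardness for arbitrary distributions.** We show that hybrid search is equivalent to outputting, with quantum queries only, a list of $L$ inputs that contains a marked one. This gives Theorem 1, which implies
$$\Pr[\text{success}]\le h\big(\angle(\min\{1,L\nu_D\})+2q\angle(\nu_D)\big)\le\nu_D(\sqrt{c+1}+2q)^2 .$$
The middle expression is attained (Corollary 6). Moreover, for every $D$ the optimum is within a universal constant of what $c+q^2$ classical queries achieve (Corollary 3).

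**The exact optimum for one marked input.** Our main result, Theorem 7, states that if $x$ is the marked input with probability $p_x$, the optimal success probability is exactly
$$\max\Big\{\sum_x p_x\,h\big(\angle(\ell_x)+2q\angle(\gamma_x)\big)\ :\ \ell,\gamma\in[0,1]^X,\ \sum_x\ell_x\le c+1,\ \sum_x\gamma_x\le1\Big\}. \tag{2}$$
For the uniform prior and $c<M$ this equals $h\big(\angle(\tfrac{c+1}M)+2q\angle(\tfrac1M)\big)$. Both the earlier bounds and the earlier algorithm are off at leading order:

| Uniform prior, large $M$ | Earlier hardness | Classical queries first | Optimum |
|---|---|---|---|
| Success for $c=4q^2$, $1\ll q^2\ll M$ | $\le36q^2/M$ | $8q^2/M$ | $16q^2/M$ |
| $q$ for certain success, $c=M/2$ | $\ge\frac18\sqrt M$ [Ros22, Thm. 1] | $\frac{\pi}{4\sqrt2}\sqrt M$ | $\frac\pi8\sqrt M$ |

The optimal algorithm runs a weighted Grover search, maps the resulting state isometrically to a superposition of lists, measures a list, and checks it classically. The isometry exists when a certain random list has prescribed pairwise correlations. We show that the optimality conditions of (2) always allow such a list.

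**The exact optimum for Bernoulli search.** When each input is marked independently with probability $\eta$, Theorem 10 gives the optimal error in the large-domain limit. Once $c\ge1$ and $q\ge2$, the optimal algorithm can strictly beat the single Grover run just described. There is also a threshold (Corollary 11). The error vanishes if $2q\eta\sqrt{c+1}\ge1$. If this quantity is at most $1/2$ and $\eta(c+1)\ge1$, quantum queries reduce the classical error by at most a constant factor.

**Ideas taken from earlier work.** The reduction to lists is an identical-until-bad argument [BR06]. The angle bound follows [BBBV97, DH09], and the case $c=0$ of (2) is due to [HZS20]. That locating a block is cheaper than locating an item is the insight of partial search [GR05]. The correlations we need have the product form of Hájek's approximation in survey sampling [Háj64]. Their realization (Proposition 8) is only a tool here: we prove it in full and claim no priority for it. Tracking Fourier levels in Section 5 follows the viewpoint of [Zha19].

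**Limits and future directions.** Our results concern classical queries, not pseudo-classical ones. We count queries and make no claim about running time. For general distributions with several marked inputs we determine the optimum only up to a constant. We also do not know a closed form for the Bernoulli program.

### 1.2 Organization of the paper

Section 2 proves the hardness bound, and Section 3 applies it to hash functions. Section 4 gives the optimal algorithm for one marked input. Section 5 treats Bernoulli search.

## 2 Distributional Search with Hybrid Strategies

### 2.1 The Distributional Search Problem

Let $X$ be a set of size $M$. We identify a function $f:X\to\{0,1\}$ with its set of marked inputs.

> **Distributional Search**
>
> **Given:** oracle access to $f\leftarrow D$.
>
> **Goal:** output $x$ with $f(x)=1$.

A quantum query applies $O_f:|x,b\rangle\mapsto|x,b\oplus f(x)\rangle$. A classical query measures the index register and returns the value of $f$ at the outcome. The algorithm keeps its quantum memory throughout, may make measurements, and may choose the type of each query adaptively. Let $\mathrm{Opt}_D(c,q)$ be the supremum of the success probability over algorithms with at most $c$ classical and $q$ quantum queries.

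Define
$$\kappa_D(k)=\max_{|S|\le k}\ \Pr_{f\leftarrow D}[S\cap f\ne\emptyset].$$
Then $\nu_D=\kappa_D(1)$ by [CGS23, Section 4.1]. The function $\kappa_D$ is subadditive, so $\kappa_D(k)\le k\nu_D$.

A *list* is a subset of $X$ of size at most $L$. For a distribution $\gamma$ on $X$ and a distribution $\mu$ on lists, write
$$\gamma(f)=\Pr_{x\leftarrow\gamma}[x\in f],\qquad \mu(f)=\Pr_{S\leftarrow\mu}[S\cap f\ne\emptyset].$$

**Theorem 1 (Hardness).** *For all $D,c,q$,*
$$\mathrm{Opt}_D(c,q)\le\max_{\mu,\gamma}\ \mathbb E_{f\leftarrow D}\ h\big(\angle(\mu(f))+2q\angle(\gamma(f))\big), \tag{3}$$
$$\mathrm{Opt}_D(c,q)\le h\big(\angle(\kappa_D(L))+2q\angle(\nu_D)\big)\le\nu_D(\sqrt{c+1}+2q)^2. \tag{4}$$

### 2.2 Hardness of Distributional Search

A *list algorithm* makes $q$ quantum queries and no classical ones, and outputs a list. It succeeds if the list meets $f$.

**Lemma 2 (Classical queries can be made last).** *For every hybrid algorithm there is a list algorithm that does at least as well on every $f$, and conversely.*

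*Proof.* Given a list, query all but one of its elements classically. Output a marked element if one is seen, and the remaining element otherwise. This proves the converse.

Now let $\mathcal A$ be a hybrid algorithm. The list algorithm $\mathcal B$ simulates $\mathcal A$ and forwards its quantum queries. On a classical query, $\mathcal B$ measures the index, adds it to the list, and answers 0. At the end it adds the output of $\mathcal A$. If false answers would lead $\mathcal A$ to exceed a budget, $\mathcal B$ stops.

Fix $f$ and a transcript of all measurement outcomes in which every classical query is unmarked. Along this transcript $\mathcal A$ and $\mathcal B$ apply the same operators, so it has the same probability in both. Hence the probability that the list misses $f$ equals the probability that all classical queries of $\mathcal A$, and its output, are unmarked. This is at most the failure probability of $\mathcal A$. ∎

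*Proof of Theorem 1.* Consider a list algorithm. By deferring measurements and adding dummy queries, assume it is unitary with exactly $q$ queries. The case $q=0$ is immediate, so let $q\ge1$.

Run the algorithm on the zero function. Let $\mu$ be the distribution of its output. Let $\phi^t$ be its state just before query $t$, and $\gamma^t$ the distribution of the index in $\phi^t$.

Use the spherical metric $d(u,v)=\arccos\operatorname{Re}\langle u,v\rangle$. The oracle $O_f$ preserves the index and acts trivially on unmarked indices. Therefore
$$\operatorname{Re}\langle\phi^t,O_f\phi^t\rangle\ge1-2\gamma^t(f),\qquad\text{so}\qquad d(\phi^t,O_f\phi^t)\le2\angle(\gamma^t(f)). \tag{5}$$
By unitary invariance and the triangle inequality, the final states on $f$ and on the zero function are at distance at most $2\sum_t\angle(\gamma^t(f))$.

For any projector $P$ and unit vectors $u,v$,
$$\operatorname{Re}\langle u,v\rangle\le\|Pu\|\|Pv\|+\|P^\perp u\|\|P^\perp v\|.$$
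This says that $|\angle(\|Pu\|^2)-\angle(\|Pv\|^2)|\le d(u,v)$. Take $P$ to project onto lists that meet $f$. The success probability on $f$ is then at most
$$h\Big(\angle(\mu(f))+2\sum_t\angle(\gamma^t(f))\Big). \tag{6}$$

Let $\gamma$ be the average of the $\gamma^t$. If every $\gamma^t(f)\le1/2$, concavity of $\angle$ on $[0,1/2]$ gives $\sum_t\angle(\gamma^t(f))\le q\angle(\gamma(f))$. Otherwise $2q\angle(\gamma(f))\ge2q\angle(\frac1{2q})\ge\pi/2$. The last inequality is an equality for $q=1$, and follows from $\angle(p)\ge\sqrt p$ for $q\ge2$. In both cases (6) is at most $h(\angle(\mu(f))+2q\angle(\gamma(f)))$, which proves (3).

For (4), apply the argument leading to (6) to the direct sum over $f$ of the states, with weights $\sqrt{D(f)}$. This replaces $\gamma^t(f)$ by $\mathbb E\gamma^t(f)\le\nu_D$, and $\mu(f)$ by $\mathbb E\mu(f)\le\kappa_D(L)$. The last inequality in (4) holds because $\sqrt h$ is subadditive. ∎

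### 2.3 The Order of the Optimum for Every Distribution

A bound in terms of $\nu_D$ alone can be very loose, for example when the values of $f$ are strongly correlated. Inequality (3) never loses more than a constant.

**Corollary 3.** *For all $D,c,q$,*
$$\tfrac15\,\kappa_D(c+1+q^2)\le\mathrm{Opt}_D(c,q)\le15\,\kappa_D(c+1+q^2).$$

*Proof.* The integrand in (3) is at most $2\mu(f)+2\min\{1,4q^2\gamma(f)\}$. A set of $4q^2$ independent samples from $\gamma$ meets $f$ with probability at least $(1-1/e)\min\{1,4q^2\gamma(f)\}$. Hence
$$\mathrm{Opt}_D\le2\kappa_D(L)+\tfrac{2}{1-1/e}\,\kappa_D(4q^2)\le15\,\kappa_D(L+q^2).$$

For the other direction, clearly $\mathrm{Opt}_D\ge\kappa_D(L)$. If $q\ge1$, take a set attaining $\kappa_D(q^2)$ and pad it with unmarked dummies to size $2q^2$. If it meets $f$, its marked fraction $\sin^2\theta$ lies in $[\frac1{2q^2},\frac12]$, so $q\ge1/\sin2\theta$. Under this condition, Grover search with a uniformly random number of iterations in $\{0,\dots,q-1\}$ succeeds with probability at least $1/4$ [BBHT98, Lemma 2]. Thus $\mathrm{Opt}_D\ge\kappa_D(q^2)/4$, and subadditivity finishes the proof. ∎

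## 3 Application to Hash Functions and Proofs of Work

Let $H:X\to Y$ be uniformly random, and fix a target set $Y_0\subset Y$ of density $\eta\in(0,1)$. Finding $x$ with $H(x)\in Y_0$ covers both inverting a fixed image and solving one proof of work. The reduction in [CGS23] gives the bound $\eta(2\sqrt c+4q+1)^2$.

**Corollary 4.** *With $c$ classical and $q$ quantum queries to $H$, the probability of finding such an $x$ is at most*
$$h\big(\angle(1-(1-\eta)^{c+1})+2q\angle(\eta)\big)\le\eta(\sqrt{c+1}+2q)^2.$$

*Proof.* Sample independently a set $f$ containing each input with probability $\eta$, and uniform functions $G:X\to Y\setminus Y_0$ and $G':X\to Y_0$. Let $H$ equal $G'$ on $f$ and $G$ elsewhere. Fix $G$ and $G'$, and repeat Section 2.2 with $G$ in place of the zero function.

Lemma 2 holds when classical queries are answered by $G$. Since $O_G$ and $O_H$ agree on indices outside $f$, we have $\operatorname{Re}\langle O_G\phi^t,O_H\phi^t\rangle\ge1-2\gamma^t(f)$, which replaces (5). The proof of (4) then applies. ∎

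## 4 An Optimal Hybrid Algorithm for One Marked Input

### 4.1 The Algorithm

Given $\gamma$ and $\mu$, define $u=\sum_x\sqrt{\gamma_x}\,|x\rangle$ and $u'=\sum_S\sqrt{\mu_S}\,|S\rangle$. For $f$ with $\gamma(f),\mu(f)\in(0,1)$, define
$$e_f=\sum_x\sqrt{\gamma_x}\,\frac{f(x)-\gamma(f)}{\sqrt{\gamma(f)(1-\gamma(f))}}\,|x\rangle,\qquad e'_f=\sum_S\sqrt{\mu_S}\,\frac{\mathbf 1[S\cap f\ne\emptyset]-\mu(f)}{\sqrt{\mu(f)(1-\mu(f))}}\,|S\rangle .$$
These are unit vectors, orthogonal to $u$ and $u'$ respectively. Their inner products are the correlation coefficients of the corresponding indicator variables.

Say that $\gamma$ and $\mu$ *match* on a family $\mathcal F$ if these vectors are defined and $\langle e_f,e_g\rangle=\langle e'_f,e'_g\rangle$ for all $f,g\in\mathcal F$. In that case there is an isometry $V$, independent of the input, with $Vu=u'$ and $Ve_f=e'_f$ for all $f\in\mathcal F$.

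> **Hybrid Search Algorithm for a matching pair $(\gamma,\mu)$**
>
> *Quantum stage.* Prepare $u$. Repeat $q$ times: apply the phase oracle, then reflect about $u$.
>
> *List stage.* Apply $V$ and measure a list $S$.
>
> *Classical stage.* Check $S$ as in Lemma 2.

**Lemma 5.** *If $f\in\mathcal F$ or $\gamma(f)=0$, the algorithm succeeds on $f$ with probability $\sin^2\big(\angle(\mu(f))+2q\angle(\gamma(f))\big)$.*

*Proof.* If $\gamma(f)=0$, the state stays $u$ and the list has distribution $\mu$.

Otherwise let $\theta=\angle(\gamma(f))$ and $\alpha=\angle(\mu(f))$. Grover's rotation produces $\cos(2q\theta)u+\sin(2q\theta)e_f$, which $V$ maps to $\cos(2q\theta)u'+\sin(2q\theta)e'_f$. On lists that meet $f$, the vectors $u'$ and $e'_f$ restrict to $\sin\alpha$ and $\cos\alpha$ times the same unit vector. The success amplitude is therefore $\sin(\alpha+2q\theta)$. ∎

**Corollary 6 (The bound is attained).** *Let $\nu>0$ be rational, with $L\nu<1$ and $\angle(L\nu)+2q\angle(\nu)\le\pi/2$. Then some $D$ with $\nu_D=\nu$ has $\mathrm{Opt}_D(c,q)=h(\angle(L\nu)+2q\angle(\nu))$.*

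*Proof.* Write $\nu=a/n$. Let $X$ consist of the $a$-subsets of $[n]$, and let $D$ be uniform on the functions $f_j(x)=\mathbf 1[j\in x]$ for $j\in[n]$. Take $\gamma$ uniform, and let $\mu$ choose $L$ pairwise disjoint $a$-subsets uniformly.

Both families of indicators describe a uniform subset of $[n]$ of fixed size, namely $a$ or $La$. So in both, distinct members have correlation $-1/(n-1)$. Apply Lemma 5 and (4). ∎

### 4.2 Optimality for Every Prior

**Theorem 7 (Exact optimum).** *Suppose $D$ marks exactly one input, equal to $x$ with probability $p_x$. For all $c,q\ge0$, $\mathrm{Opt}_D(c,q)$ equals the maximum (2), and some algorithm attains it. For the uniform prior and $c<M$,*
$$\mathrm{Opt}_D(c,q)=h\Big(\arcsin\sqrt{\tfrac{c+1}M}+2q\arcsin\tfrac1{\sqrt M}\Big).$$

To construct a matching list distribution we need the following fact. Call a pair $(\ell,w)\in[0,1]^n\times[0,\infty)^n$ *admissible* if, with $W=\sum_iw_i$,
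$$\sum_i\ell_i\in\mathbb Z,\qquad W\ge1,\qquad w_i\le W/2,\qquad \ell_i(1-\ell_i)=w_i(W-w_i)\quad\text{for all }i.$$

**Proposition 8 (Lists with product covariances).** *For every admissible pair there is a random set $S\subseteq[n]$ of constant size with $\Pr[i\in S]=\ell_i$ and $\Pr[i,j\in S]=\ell_i\ell_j-w_iw_j$ for $i\ne j$.*

We prove it in Section 4.3, and first use it to finish the theorem.

**Lemma 9 (Structure of a maximizer).** *Assume $q\ge1$, all $p_x>0$, and the maximum (2) is below 1. Let $(\ell,\gamma)$ be a maximizer and $F=\{x:\gamma_x>0\}$. Put $\Phi_x=\angle(\ell_x)+2q\angle(\gamma_x)$. Then:*

1. *$\sum_x\ell_x=L$ and $\sum_x\gamma_x=1$.*
2. *On $F$ we have $\Phi_x<\pi/2$, $\gamma_x<1/2$ and $0<\ell_x<1$. Off $F$ we have $\ell_x\in\{0,1\}$.*
3. *There is $K\ge1$ with $\ell_x(1-\ell_x)=K\gamma_x(1-\gamma_x)$ for all $x\in F$.*

*Proof.* Some $k$ has $\Phi_k<\pi/2$. Raising $\ell_k$ or $\gamma_k$ by a small $\varepsilon$ gains $\Omega(\varepsilon)$, so both constraints are tight. This is (1).

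If $x\in F$ had $\Phi_x\ge\pi/2$, lowering $\gamma_x$ by $\varepsilon$ would cost $O(\varepsilon^2)$, and moving that mass to $k$ would improve the objective. So on $F$ we have $\Phi_x<\pi/2$, hence $\gamma_x<1/2$ and $\ell_x<1$.

It follows that lowering any positive coordinate by $\varepsilon$ costs $O(\varepsilon)$. Indeed, $\angle$ is smooth on $(0,1)$, and if $\ell_x=1$ then $\gamma_x=0$ and the term is simply $p_x\ell_x$. Now suppose $0<\Phi_x<\pi/2$ and one of $\ell_x,\gamma_x$ is zero. Raising it to $\varepsilon$ gains $\Omega(\sqrt\varepsilon)$, which contradicts maximality. This proves (2).

The objective is smooth in the coordinates indexed by $F$. By the Lagrange conditions, both
$$\frac{p_x\sin2\Phi_x}{\sqrt{\ell_x(1-\ell_x)}}\qquad\text{and}\qquad\frac{p_x\sin2\Phi_x}{\sqrt{\gamma_x(1-\gamma_x)}}$$
are positive constants on $F$. This gives the identity in (3) with some $K>0$.

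Suppose $K<1$. Then $\ell_x\notin[\gamma_x,1-\gamma_x]$ on $F$. Since $\Phi_x<\pi/2$ implies $\ell_x<1-\gamma_x$, we get $\ell_x<\gamma_x$ throughout $F$. So $0<\sum_{x\in F}\ell_x<1$. But this sum is an integer by (1) and (2), a contradiction. ∎

*Proof of Theorem 7.* Denote the maximum (2) by $v(p)$. Inequality (3), with $\ell_x=\Pr_\mu[x\in S]$, gives $\mathrm{Opt}_D\le v(p)$. For $q=0$, listing the $L$ likeliest inputs attains $v(p)$. Let $q\ge1$.

First assume the hypotheses of Lemma 9. On $F$, the pair $(\ell,\sqrt K\gamma)$ is admissible. Take the random set from Proposition 8 and add all $x$ with $\ell_x=1$. This gives a distribution $\mu$ on lists of size $L$ with marginals $\ell$. For distinct $x,y\in F$, the correlation of the events $x\in S$ and $y\in S$ is
$$\frac{-K\gamma_x\gamma_y}{\sqrt{\ell_x(1-\ell_x)\,\ell_y(1-\ell_y)}}=\frac{-\gamma_x\gamma_y}{\sqrt{\gamma_x(1-\gamma_x)\,\gamma_y(1-\gamma_y)}}.$$
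The right side is the corresponding correlation under $\gamma$. So $\gamma$ and $\mu$ match on the singletons of $F$. All $\Phi_x\le\pi/2$, and Lemma 5 gives success probability $v(p)$.

For a general prior, enlarge $X$ to a set $X'$ with $|X'|>(\sqrt L+2q)^2$. Let $p^\varepsilon$ be the mixture of $p$, with weight $1-\varepsilon$, and the uniform distribution on $X'$. By Minkowski's inequality, every feasible point satisfies
$$\sum_xh(\Phi_x)\le\sum_x(\sqrt{\ell_x}+2q\sqrt{\gamma_x})^2\le(\sqrt L+2q)^2<|X'|.$$
Hence $v(p^\varepsilon)<1$ and the first case applies. Also $v(p^\varepsilon)\ge(1-\varepsilon)v(p)$.

Run the optimal algorithm for $p^\varepsilon$ on $f\leftarrow D$, extended by zeros. It succeeds with probability at least $v(p)-\varepsilon/(1-\varepsilon)$. These algorithms are given by $q+1$ unitaries on one fixed finite-dimensional space. By compactness, a limit point as $\varepsilon\to0$ attains $v(p)$.

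For the uniform prior, the feasible point $\ell_x=L/M$, $\gamma_x=1/M$ meets the bound (4). ∎

### 4.3 Constructing the Lists (Proposition 8)

Let $m(\ell,w)$ be the vector with entries $\ell_i$ and $\pi_{ij}=\ell_i\ell_j-w_iw_j$ for $i<j$. Let $\mathcal P$ be the polytope of first and second moments of random subsets of $[n]$. It suffices to show $m(\ell,w)\in\mathcal P$. The size is then constant, because its variance is $\sum_i\ell_i(1-\ell_i)-\sum_{i\ne j}w_iw_j=0$.

We use induction on $n$; there are no admissible pairs for $n\le1$. The idea is to run a symmetric exclusion process backwards until the pair becomes degenerate. Such a process acts linearly on first and second moments [Lig85].

**(1) Degenerate pairs.** If some $\ell_i\in\{0,1\}$, then $w_i=0$. Delete that coordinate and apply induction.

Next suppose all $\ell_i\in(0,1)$ and $W=1$. Then $\ell_i\in\{w_i,1-w_i\}$. Let $B=\{i:\ell_i>1/2\}$. Since $\sum_i\ell_i=|B|+1-2w(B)$ is an integer, $w(B)\in\{0,\frac12,1\}$. Take $S=B\triangle Z$, where $Z$ is chosen as follows.

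- If $w(B)\in\{0,1\}$, let $Z=\{i\}$ with probability $w_i$.
- If $w(B)=\frac12$, let $Z=\emptyset$ with probability $\frac12$. Otherwise let $Z=\{i,j\}$, with $i\in B$ and $j\notin B$ chosen independently with probabilities $2w_i$ and $2w_j$.

In both cases $\Pr[i\in Z]=w_i$. The covariances of $Z$ are $-w_iw_j$ on the same side of $B$ and $+w_iw_j$ across it. So $S$ has the required moments.

**(2) A generic starting point.** Now let $W>1$ and all $\ell_i\in(0,1)$. Then $w_i=\omega(\ell_i,W)$, where
$$\omega(\ell,W)=\tfrac12\Big(W-\sqrt{W^2-1+(1-2\ell)^2}\Big),\qquad |\partial_\ell\omega|<1,\qquad\partial_W\omega<0 .$$
Apply the implicit function theorem to $\sum_i\omega(\ell_i,W)=W$. It shows that every small perturbation of $\ell$ with the same sum extends continuously to an admissible pair. Since $\mathcal P$ is closed, we may assume $\ell_1<\ell_j$ for all $j>1$.

The bound on $\partial_\ell\omega$ then gives
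$$\Delta_j:=(\ell_j-\ell_1)^2-(w_j-w_1)^2>0\qquad(j>1).$$

**(3) The flow.** Let $\mathcal O\subset\mathbb R^{2n}$ be the open set defined by $0<\ell_1<\ell_j<1$, $0<w_i<W/2$, $W>1$ and $\Delta_j>0$. It contains our pair, since $w_i(W-w_i)\le\frac14<W^2/4$.

On $\mathcal O$, put $r_j=\lambda w_j/\Delta_j$ for $j>1$, with $\lambda>0$ chosen so that $\sum_{j>1}r_j=1$. For $y\in\mathbb R^n$ define
$$(Gy)_1=\sum_{j>1}r_j(y_j-y_1),\qquad (Gy)_j=r_j(y_1-y_j)\quad(j>1).$$
Consider the smooth differential equation
$$\dot\ell=-G\ell,\qquad\dot w=-Gw-\lambda(1,0,\dots,0).$$
It preserves $\sum_i\ell_i$, and $\dot W=-\lambda$.

We check that it preserves admissibility. Let $\delta_i=\ell_i(1-\ell_i)-w_i(W-w_i)$. Expanding the quadratics shows that for $\{a,b\}=\{1,j\}$,
$$(1-2\ell_a)(\ell_b-\ell_a)-(W-2w_a)(w_b-w_a)=\delta_b-\delta_a+\Delta_j.$$
Using $r_j\Delta_j=\lambda w_j$, we obtain
$$-\dot\delta_j=r_j(\delta_1-\delta_j+\Delta_j)-\lambda w_j=(G\delta)_j,$$
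$$-\dot\delta_1=\sum_{j>1}r_j(\delta_j-\delta_1+\Delta_j)-\lambda(W-w_1)=(G\delta)_1.$$
So $\delta$ stays zero.

**(4) The moments along the flow.** Let $\tau_j$ act on moment vectors by exchanging the labels $1$ and $j$. We claim that
$$-\dot m=\sum_{j>1}r_j(\tau_j-I)\,m. \tag{7}$$
For first moments this is the equation for $\ell$. For distinct $j,k>1$, the product rule gives
$$-\dot\pi_{jk}=r_j(\pi_{1k}-\pi_{jk})+r_k(\pi_{1j}-\pi_{jk}),$$
as required. For the pair $\{1,j\}$, the right side of (7) is
$$\sum_{k\ne1,j}r_k(\pi_{kj}-\pi_{1j})=\ell_j(G\ell)_1-w_j(Gw)_1-r_j\big[\ell_j(\ell_j-\ell_1)-w_j(w_j-w_1)\big],$$
while
$$-\dot\pi_{1j}=\ell_j(G\ell)_1-w_j(Gw)_1-\lambda w_j-r_j\big[\ell_1(\ell_j-\ell_1)-w_1(w_j-w_1)\big].$$
The difference is $\lambda w_j-r_j\Delta_j=0$, which proves (7).

Read from time $t$ back to time $0$, equation (7) describes the expected result of applying each transposition $(1\,j)$ at rate $r_j$. So $m(0)$ is a convex combination of relabelings of $m(t)$. Relabelings are Euclidean isometries that preserve the convex set $\mathcal P$. Hence
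$$\operatorname{dist}(m(0),\mathcal P)\le\operatorname{dist}(m(t),\mathcal P). \tag{8}$$

**(5) The flow ends at a degenerate pair.** Let $g=\min_{j>1}(\ell_j-\ell_1)>0$ at time 0. Along the flow $\ell_1$ decreases and every other $\ell_j$ increases, so $\dot\ell_1\le-g$. The maximal solution in $\mathcal O$ therefore exists only for a finite time, and it leaves every compact subset of $\mathcal O$.

The admissible pairs form a compact set, because $W^2=\sum_iw_i^2+\sum_i\ell_i(1-\ell_i)\le W^2/2+n/4$. So the solution has an admissible limit point outside $\mathcal O$. At this point still $\ell_j-\ell_1\ge g$. If it had $W>1$ and all $\ell_i\in(0,1)$, it would lie in $\mathcal O$ by the observations in steps (2) and (3).

The limit point is therefore degenerate, and its moments lie in $\mathcal P$ by step (1). By (8), $m(0)\in\mathcal P$. ∎

## 5 An Optimal Hybrid Algorithm for Bernoulli Search

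> **Bernoulli Search**
>
> **Given:** $f$ marking each input independently with probability $\eta\in(0,1)$.
>
> **Goal:** output $x$ with $f(x)=1$.

Let $\theta=\angle(\eta)$ and $b_k=\binom Lk\eta^k(1-\eta)^{L-k}$. We describe an algorithm by a vector of weights $A=(A_0,\dots,A_L)$.

A *step* from $A$ to $A'$ chooses real matrices
$$\begin{pmatrix}U_k&\rho_k\\\rho_k&V_{k+1}\end{pmatrix}\succeq0\qquad(0\le k<L)$$
with $U_k+V_k\le A_k$ for $0\le k\le L$, where $V_0=U_L=0$. It then sets
$$A'_k=A_k-J_k+J_{k-1},\qquad J_k=\sin^2(2\theta)\,(U_k-V_{k+1})+\sin(4\theta)\,\rho_k,$$
with $J_{-1}=J_L=0$.

Let $\mathcal R_q$ be the set of vectors reachable from $(1,0,\dots,0)$ in $q$ steps. It is compact and convex. It contains $\mathcal R_{q-1}$, because all matrices may be zero. Define
$$\Lambda(A)=\sqrt{b_0A_0}-\sum_{k=1}^L\sqrt{b_kA_k},\qquad \mathrm{Err}(\eta,c,q)=\min_{A\in\mathcal R_q}\max\{\Lambda(A),0\}^2 .$$

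**Theorem 10.** *On every domain, every hybrid algorithm for Bernoulli search fails with probability at least $\mathrm{Err}(\eta,c,q)$. The optimal failure probability tends to $\mathrm{Err}(\eta,c,q)$ as $M\to\infty$.*

### 5.1 Proof of Theorem 10

By Lemma 2 we may work with list algorithms. Both directions use the map
$$(y,z)\longmapsto(y\cos2\theta-z\sin2\theta,\ -y\sin2\theta-z\cos2\theta). \tag{9}$$
It preserves $\|y\|^2+\|z\|^2$. It increases $\|z\|^2$ by $\sin^2(2\theta)(\|y\|^2-\|z\|^2)+\sin(4\theta)\operatorname{Re}\langle y,z\rangle$.

**Hardness.** Adding inputs can only help the algorithm, so assume $M\ge L$ and that lists have size exactly $L$.

Put $\chi_x=(f(x)-\eta)/\sqrt{\eta(1-\eta)}$ and $\chi_T=\prod_{x\in T}\chi_x$. The $\chi_T$ form an orthonormal basis for functions of $f$. Expand the algorithm's state as $\psi_f=\sum_T\chi_T(f)\hat\psi(T)$, and set
$$A_k=\sum_{|T|=k}\|\hat\psi(T)\|^2\quad(k<L),\qquad A_L=\sum_{|T|\ge L}\|\hat\psi(T)\|^2 .$$
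Initially $A=(1,0,\dots,0)$. Unitaries that do not depend on $f$ leave $A$ unchanged.

A query fixes the component whose target qubit is $|+\rangle$. It multiplies the component $\psi_x$, with index $x$ and target $|-\rangle$, by $1-2f(x)$. We have
$$1-2f(x)=\cos2\theta-\chi_x\sin2\theta,\qquad(1-2f(x))\chi_x=-\sin2\theta-\chi_x\cos2\theta .$$
So for $x\notin T$, the query applies (9) to the pair $(\hat\psi_x(T),\hat\psi_x(T\cup\{x\}))$.

For each $k<L$, sum the real Gram matrices of these pairs over all $x$ and all $T\not\ni x$ of size $k$. The sums are matrices as in the definition of a step, and $U_k+V_k\le A_k$ because the two terms count disjoint components. Pairs with $|T|\ge L$ do not change $A$. Hence the final vector $A$ lies in $\mathcal R_q$.

Let $P_S$ project onto the output $S$. Condition on $f\cap S=\emptyset$, an event of probability $b_0$. Then $\chi_x=-\tan\theta$ on $S$, and the other $\chi_x$ remain independent with mean zero. By Jensen's inequality,
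$$\Pr[\text{failure}]\ge b_0\sum_S\Big\|\sum_{T\subseteq S}(-\tan\theta)^{|T|}P_S\hat\psi(T)\Big\|^2 .$$
View the right side as the squared norm of one vector, and split that vector according to $|T|$. The part with $T=\emptyset$ has squared norm $b_0A_0$. By Cauchy–Schwarz, the part with $|T|=k$ has squared norm at most $b_0\binom Lk\tan^{2k}(\theta)A_k=b_kA_k$. The triangle inequality gives $\Pr[\text{failure}]\ge\max\{\Lambda(A),0\}^2$.

**Algorithm.** Choose $A\in\mathcal R_q$ with $\Lambda(A)^2=\mathrm{Err}$. This is possible even if $\Lambda$ takes negative values, since $\mathcal R_q$ is connected and $\Lambda(1,0,\dots,0)>0$.

First suppose that exactly an $\eta$ fraction of the inputs is marked. Let $u$ be the uniform superposition, and let $e=e_f$ be as in Section 4.1 with $\gamma$ uniform. The phase oracle acts on the coefficients of $u$ and $e$ by (9).

The algorithm has $L$ index registers and a workspace. It maintains a state
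$$\sum_{k=0}^Le^{\otimes k}\otimes u^{\otimes(L-k)}\otimes g_k,\qquad\|g_k\|^2=A_k,$$
where $A$ now denotes the current weights and the $g_k$ do not depend on $f$. Since $e\perp u$, it can determine $k$ coherently, without a query, by testing each register against $u$. It can therefore replace each $g_k$ by any vector of the same norm.

To perform a step, choose $y_k,z_{k+1}\in\mathbb R^2$ with the prescribed Gram matrix, and put $z_0=y_L=0$. Set
$$g_k=|k\rangle y_k+|k-1\rangle z_k+\sqrt{A_k-U_k-V_k}\,|\mathrm{idle}\rangle|0\rangle .$$
Conditioned on the label $j\in\{0,\dots,L-1\}$, apply the phase oracle to register $j+1$. This takes one query. The component with label $j$ is
$$e^{\otimes j}\otimes(u\otimes y_j+e\otimes z_{j+1})\otimes u^{\otimes(L-j-1)},$$
so the query applies (9) to $(y_j,z_{j+1})$. The state keeps its form, and its weights become $A'$.

After $q$ steps, set $g_k=\sigma_k\sqrt{A_k/\binom Lk}\sum_{T\subseteq[L],\,|T|=k}|T\rangle$, with $\sigma_0=1$ and $\sigma_k=(-1)^{k+1}$ for $k\ge1$. Conditioned on $T$, move the first $k$ registers to the positions in $T$. Then erase $T$ by testing the registers against $u$. Measure all $L$ registers and output the resulting list.

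On unmarked inputs, $u$ and $e$ restrict to $\cos\theta$ and $-\sin\theta$ times the same unit vector. The failure amplitude is therefore
$$\sum_k\sigma_k(-1)^k\sqrt{b_kA_k}=\Lambda(A).$$

Finally, run the same circuit on a function of any density $\eta'\in(0,1)$. Every operation preserves $\operatorname{span}\{u,e_f\}^{\otimes L}$ tensored with the workspace. Its matrix on that space is continuous in $\eta'$ and independent of $M$. The same is then true of the failure probability. By the law of large numbers, the failure probability on Bernoulli inputs tends to $\mathrm{Err}$. ∎

### 5.2 Success Probability in Special Regimes

Taking $y_0=\cos2j\theta$ and $z_1=\sin2j\theta$ in (9) shows inductively that
$$A^{(j)}=(\cos^22j\theta,\ \sin^22j\theta,\ 0,\dots,0)\in\mathcal R_j .$$
This is the strategy with a single Grover run. It has
$$\Lambda(A^{(j)})=\sqrt{b_0}\,\big(|\cos2j\theta|-\sqrt L\tan\theta\,|\sin2j\theta|\big). \tag{10}$$

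**Corollary 11.** *Let $\xi=2q\eta\sqrt{c+1}$.*

1. *As $\eta(L+q^2)\to0$, we have $1-\mathrm{Err}=(1+o(1))\,\eta(\sqrt{c+1}+2q)^2$.*
2. *If $c\ge1$, $q\ge2$, $2q\theta\le\pi/2$ and $\Lambda(A^{(q)})>0$, then $\mathrm{Err}<\Lambda(A^{(q)})^2$.*
3. *If $\xi\ge1$, then $\mathrm{Err}=0$.*
4. *If $\xi\le1/2$ and $\eta(c+1)\ge1$, then $\mathrm{Err}\ge\frac1{25}(1-\eta)^{c+1}$.*

For comparison, the optimal purely classical error is $(1-\eta)^{c+1}$.

*Proof.* (1) Expanding (10) gives $1-\Lambda(A^{(q)})^2=\eta(\sqrt L+2q)^2+O(\eta^2(L+q^2)^2)$. The matching upper bound is (4).

(2) Modify the last step of the single run. Take $U_1=\varepsilon^2$, reduce $V_1$ by $\varepsilon^2$, and keep $\rho_0=\sqrt{U_0V_1}$. The final $A_0$ and $A_1$ are positive and change by $O(\varepsilon^2)$, while $A_2$ becomes $\varepsilon^2\sin^22\theta$. Since $b_2>0$, $\Lambda$ decreases by $\Omega(\varepsilon)$.

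(3) If $2q\theta<\pi/2$, then $\sqrt L\tan\theta\tan2q\theta\ge2q\theta^2\sqrt L\ge\xi\ge1$, so $\Lambda(A^{(q)})\le0$. Otherwise some $j\le q$ has $|2j\theta-\pi/2|\le\theta$. Then (10) is at most $\sqrt{b_0}(1-\sqrt L)\sin\theta\le0$.

(4) Let $t_k^2=\sum_{j\ge k}A_j$. A step adds $J_{k-1}$ to $t_k^2$. Since $U_{k-1}\le t_{k-1}^2$ and $V_k\le t_k^2$, it gives $t'_k\le t_k+t_{k-1}\sin2\theta$. After $q$ steps,
$$t_k\le\binom qk\sin^k2\theta\le\frac{(q\sin2\theta)^k}{k!}.$$
Also $\sqrt{b_k/b_0}\le(\sqrt L\tan\theta)^k$, and $q\sin2\theta\cdot\sqrt L\tan\theta=\xi$. Finally,
$$A_0=1-t_1^2\ge1-4q^2\eta=1-\frac{\xi^2}{L\eta}\ge\frac34 .$$
Therefore $\Lambda(A)/\sqrt{b_0}\ge\frac{\sqrt3}2-(e^{1/2}-1)>\frac15$. ∎

## References

- [AHU19] A. Ambainis, M. Hamburg, D. Unruh. Quantum security proofs using semi-classical oracles. CRYPTO 2019.
- [ARS26] M. Agarwal, S. Rao, F. Song. Noisy quantum query complexity via fractional block sensitivity. arXiv:2610.00506.
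- [BBBV97] C. Bennett, E. Bernstein, G. Brassard, U. Vazirani. Strengths and weaknesses of quantum computing. *SIAM J. Comput.* 26, 1997.
- [BBHT98] M. Boyer, G. Brassard, P. Høyer, A. Tapp. Tight bounds on quantum searching. *Fortschr. Phys.* 46, 1998.
- [BR06] M. Bellare, P. Rogaway. The security of triple encryption and a framework for code-based game-playing proofs. EUROCRYPT 2006.
- [CGLS25] A. Cojocaru, J. Garay, Q. Liu, F. Song. NISQ security and complexity via simple classical reasoning. arXiv:2509.09900.
- [CGS23] A. Cojocaru, J. Garay, F. Song. Generalized hybrid search and applications to blockchain and hash function security. arXiv:2311.03723.
- [DH09] C. Dohotaru, P. Høyer. Exact quantum lower bound for Grover's problem. *Quantum Inf. Comput.* 9, 2009.
- [GR05] L. Grover, J. Radhakrishnan. Is partial quantum search of a database any easier? SPAA 2005.
- [Gro96] L. Grover. A fast quantum mechanical algorithm for database search. STOC 1996.
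- [Háj64] J. Hájek. Asymptotic theory of rejective sampling with varying probabilities from a finite population. *Ann. Math. Statist.* 35, 1964.
- [HLS24] Y. Hamoudi, Q. Liu, M. Sinha. The NISQ complexity of collision finding. EUROCRYPT 2024.
- [HZS20] X. He, J. Zhang, X. Sun. Quantum search with prior knowledge. arXiv:2009.08721.
- [Lig85] T. Liggett. *Interacting Particle Systems.* Springer, 1985.
- [Ros22] A. Rosmanis. Hybrid quantum-classical search algorithms. arXiv:2202.11443.
- [Zal99] C. Zalka. Grover's quantum searching algorithm is optimal. *Phys. Rev. A* 60, 1999.
- [Zha19] M. Zhandry. How to record quantum queries, and applications to quantum indifferentiability. CRYPTO 2019.
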